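# Uniqueness, symmetry and stability of stationary localized states of the discrete nonlinear Schrödinger equation on the Cayley tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete nonlinear Schrödinger equation on a fully nonlinear Cayley tree without using an ansatz. The results hold for every connectivity $K\ge2$ and every power $\sigma>0$. We prove that each energy above the band carries exactly one positive localized state of Morse index one, up to symmetries of the tree. This state is centered on a site, radial and nondegenerate, and it is the unique extremal of the Sobolev inequality on the tree. Every other positive state is unstable, including every positive inter site peaked state. The stability of the on site state is governed by the slope of its norm. The critical coupling for the formation of localized states of any kind is positive, and we find its exact leading behavior as $\sigma\to0$.

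## I. Introduction

The discrete nonlinear Schrödinger equation (DNLSE) describes self-trapping in molecular crystals, waveguide arrays and optical lattices. On the Cayley tree, where each site has $K+1$ neighbors, it reads
$$
i\frac{dC}{dt}=AC+\chi|C|^\sigma C,\qquad (AC)(x)=\sum_{y\sim x}C(y),\qquad \|C\|_2=1. \tag{1}
$$
The spectrum of $A$ is absolutely continuous and fills the band $[-E_0,E_0]$, where $E_0=2\sqrt K$. We take $\chi>0$. The opposite sign follows by reversing time and changing the sign of $C$ on one sublattice.

A stationary localized (SL) state is a solution $C=e^{-iEt}\phi$. Put $p=\sigma+1$ and $q=\sigma+2$. If $\phi>0$, then $u=\chi^{1/\sigma}\phi$ satisfies
$$
Eu=Au+u^p,\qquad 0<u\in\ell^2, \tag{2}
$$
and $\chi=\|u\|_2^\sigma$. The *index* of $u$ is the number of negative eigenvalues of
$$
L=E-A-pu^\sigma .
$$
The states of least action are the minimizers in the Sobolev inequality
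$$
S(E)=\inf_{v\ne0}\frac{\langle v,(E-A)v\rangle}{\|v\|_q^2}. \tag{3}
$$

Kundu and Gupta [1] studied Eq. (1) with exponential trial functions centered on a site or on a bond. For each family they found a critical line in the $(\chi,\sigma)$ plane with two states above it, of which they identified one as unstable. For the inter site family they also concluded that the required coupling diverges as $\sigma\to0$. Our $E$ and $\chi$ are $\sqrt K$ times those of their reduced chain.

Later rigorous work mostly concerns $\mathbb Z^d$. Weinstein [2] constructed ground states and found their excitation threshold, but his method does not locate their center. On site and inter site states have been compared near the anticontinuum limit [3] and near the continuum limit, where Jenkinson and Weinstein [4] bounded the energy difference and conjectured its sign. In the recent comparison of lattices by Kevrekidis and Yang [5], the index is controlled analytically at large frequency and numerically elsewhere. They find that a site centered state on the Lieb lattice can have index greater than one.

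On trees, the Strichartz estimates of Jamal Eddine [6] exclude SL states for sufficiently small $\chi$. The rearrangement inequality of Pruss [7], extended by Steinerberger [8], orders a minimizer along a spiral. That ordering allows site centered, bond centered and intermediate profiles alike. For metric trees, Dovetta, Serra and Tilli [9] posed the radial symmetry of ground states as an open problem. Symmetry and uniqueness theorems are known in hyperbolic space [10], where there is no distinction between sites and bonds. We know of no earlier result that determines the center of the ground state of Eq. (1), or proves its uniqueness, at all energies.

We prove the following for all $K\ge2$ and $\sigma>0$.

**(A) Uniqueness and symmetry.** *For every $E>E_0$, Eq. (2) has exactly one solution $u_E$ of index one, up to automorphisms of the tree. It is a strictly decreasing function of the distance from a site. Its operator $L$ is invertible, and $E\mapsto u_E$ is $C^1$. The minimizers of Eq. (3) are precisely the nonzero multiples of the translates of $u_E$.*

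**(B) Stability.** *Every other positive SL state is linearly and orbitally unstable. With $\chi(E)=\|u_E\|_2^\sigma$, the state $u_E$ is orbitally stable if $\chi'(E)>0$ and unstable if $\chi'(E)<0$.*

**(C) Critical line.** *The function $\chi(E)$ diverges at both ends of $(E_0,\infty)$. Let $\chi_c$ be its minimum, and let $\chi_0$ be the infimum of the couplings that admit an SL state of any energy, sign pattern or symmetry. Then $0<\chi_0\le\chi_c$, and*
$$
\chi_0\sim\chi_c\sim\frac{\sqrt K}{16}\,(j\ln K)^2\,\sigma^2\qquad(\sigma\to0), \tag{4}
$$
*where $j$ is the first positive zero of the Bessel function $J_0$.*

The main result is (A). In Sec. II we reduce a state of index one to a one dimensional profile about a site or a bond. Sec. III excludes the bond, using two inequalities proved in Appendices I and II. Sec. IV completes (A) and derives (B) and (C). Sec. V is a summary.

## II. Reduction to one dimensional profiles

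Equation (2) has no solution for $E\le E_0$. Indeed, let $\bar u_n$ be the mean of $u$ over the $n$th shell about a site. Then $\bar u_{n-1}+K\bar u_{n+1}\le E_0\bar u_n$ for $n\ge1$. So $K^{n/2}\bar u_n$ is positive and concave, hence nondecreasing, which contradicts $u\in\ell^2$.

From now on $E>E_0$. The essential spectrum of $L$ then lies in $[E-E_0,\infty)$. Since
$$
Lu=-\sigma u^p, \tag{5}
$$
the index is finite and at least one. We also need $L_0=E-A-u^\sigma$. By Eq. (2), for real $\xi$ with $u\xi\in\ell^2$,
$$
\langle u\xi,L_0u\xi\rangle=\sum_{\text{bonds }xy}u(x)u(y)\,[\xi(x)-\xi(y)]^2. \tag{6}
$$
Thus $L_0\ge0$, and its kernel is spanned by $u$.

For neighbors $x,y$, let the *branch* $B(x,y)$ be the component containing $y$ when the bond $xy$ is cut. All branches are copies of one rooted tree $B$. The restriction $w$ of $u$ to $B(x,y)$ solves
$$
(E-A_B)w=w^p+s\,\delta_{\rm root} \tag{7}
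$$
with boundary value $s=u(x)$. We call the branch, or the solution $w$, *regular* if $L_B=E-A_B-pw^\sigma\ge0$ on $\ell^2(B)$. A branch contained in a regular branch is regular.

### 1. Comparison on a branch

The following is the usual minimality property of stable solutions for a convex nonlinearity [11].

*Let $w,\tilde w$ be positive $\ell^2$ solutions of Eq. (7) with boundary values $s\le\tilde s$. If $w$ is regular, then either $\tilde w=w$ or $\tilde w>w$ everywhere.*

To prove it, suppose that $\zeta=(w-\tilde w)_+$ is not zero. The entries of $A_B$ are nonnegative and $t^p$ is strictly convex, so
$$
\langle\zeta,(E-A_B)\zeta\rangle\le\langle\zeta,(E-A_B)(w-\tilde w)\rangle\le\langle\zeta,w^p-\tilde w^p\rangle<\langle\zeta,pw^\sigma\zeta\rangle .
$$
This contradicts regularity, so $\tilde w\ge w$. If equality holds at one site, Eq. (7) forces it at the neighbors, and hence everywhere.

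In particular, each boundary value has at most one regular solution. That solution is invariant under the automorphisms of $B$, so it depends only on the depth.

### 2. The center of a state of index one

Let $u$ have index one. There are two possibilities.

**(i)** At some site $o$, all $K+1$ branches are regular. Then $u$ is radial about $o$.

**(ii)** Every site has a branch that is not regular. Draw an arrow from each site into such a branch, and follow the arrows. The path cannot escape to infinity, because $pu^\sigma<E-E_0$ on all sufficiently remote branches. So it reverses on some bond $xy$, and neither $B(x,y)$ nor $B(y,x)$ is regular.

In case (ii) the other $K$ branches at $x$ are regular. Otherwise two branches separated by $x$ would give two $L$-orthogonal negative directions. The same holds at $y$. Therefore $u$ takes a single value $a_n$ on the $K^n$ sites at depth $n$ on the side of $x$, and a single value $b_n$ at depth $n$ on the side of $y$. Here $a_0=u(x)$ and $b_0=u(y)$. Comparing the branches at $x$, and then those at $y$, gives
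$$
F_n=b_n-a_{n+1}>0,\qquad G_n=a_n-b_{n+1}>0\qquad(n\ge0). \tag{8}
$$

## III. States centered on a bond

We show that a state satisfying Eq. (8) has index at least two, so that case (ii) cannot occur. We do not assume $a_n=b_n$. Differences of reflected solutions are familiar test functions in symmetry proofs based on the Morse index [12]. Here we combine such a difference with a nonlinear function of the ratio of the two solutions.

Set $a_{-1}=b_0$ and $b_{-1}=a_0$. Both sequences satisfy
$$
z_{n-1}+Kz_{n+1}=Ez_n-z_n^p\qquad(n\ge0). \tag{9}
$$
For $n\ge0$ define
$$
\rho_n=\frac{b_n}{a_{n+1}}>1,\qquad r_n=\frac{b_{n+2}}{a_{n+1}}<1,\qquad m_n=K^na_{n+1}^q,
$$
and set $F_{-1}=0$, $\rho_{-1}=1$. We use the functions
$$
D(\rho)=\rho-1,\qquad Q(\rho)=\rho^p-1-pD,\qquad P(\rho)=\rho^pQ(1/\rho)=\sigma\rho^\sigma D-(\rho^\sigma-1).
$$
Both $P$ and $Q$ are positive for $\rho\ne1$.

### 1. A test function

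Let $F$ equal $F_n$ at depth $n$ on the side of $y$, and zero on the side of $x$. By Eq. (9),
$$
EF_n-F_{n-1}-KF_{n+1}=b_n^p-a_{n+1}^p. \tag{10}
$$
Hence $LF=-a_{n+1}^pP(\rho_n)$ at depth $n$ on the side of $y$. Also $LF=-F_0$ at $x$, and $LF=0$ elsewhere. Consequently
$$
\langle F,LF\rangle=-\sum_{n\ge0}m_nD(\rho_n)P(\rho_n). \tag{11}
$$

Next consider the Wronskian
$$
W_n=K^n(a_nb_n-a_{n+1}b_{n-1})=K^na_na_{n+1}(\rho_n-\rho_{n-1}).
$$
Equation (9) gives $W_n-W_{n+1}=m_n(\rho_n^p-\rho_n)$, and $W_n\to0$ because $u\in\ell^2$. So
$$
W_n=\sum_{k\ge n}m_k(\rho_k^p-\rho_k)>0, \tag{12}
$$
and $\rho_n$ increases with $n$.

Let $\beta$ be a smooth function on $[1,\infty)$ with $\beta(1)=0$ and $0<\beta'\le1$. Let $\psi$ equal $a_{n+1}\beta(\rho_n)$ at depth $n+1$ on the side of $x$, for $n\ge0$, and zero elsewhere. These values are at most $F_n$, so $\psi\in\ell^2$. Equation (6), the Schwarz inequality and Eq. (12) give
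$$
\begin{aligned}
\frac1K\langle\psi,L_0\psi\rangle&=\sum_{n\ge0}W_n\frac{[\beta(\rho_n)-\beta(\rho_{n-1})]^2}{\rho_n-\rho_{n-1}}\\
&\le\sum_{n\ge0}W_n\int_{\rho_{n-1}}^{\rho_n}\beta'^2=\sum_{n\ge0}m_n(\rho_n^p-\rho_n)\int_1^{\rho_n}\beta'^2 .
\end{aligned}
$$
Define
$$
M(\rho)=(\rho^p-\rho)\int_1^\rho\beta'^2-\sigma\beta^2,\qquad N(\rho)=DP-\tfrac12M. \tag{13}
$$
Then $\langle\psi,L\psi\rangle\le K\sum m_nM(\rho_n)$. Moreover $M\ge0$, because $\rho^p-\rho\ge\sigma D$ and $D\int_1^\rho\beta'^2\ge\beta^2$.

Our test function is $\Phi=F-\psi/K$. The site $x$ separates the supports of $F$ and $\psi$. Since $K\ge2$, we obtain
$$
-\langle\Phi,L\Phi\rangle\ge\mathcal N:=\sum_nm_nN(\rho_n). \tag{14}
$$
Equation (5) gives
$$
-\langle\Phi,Lu\rangle=\sigma\sum_nm_n\,[\rho_n^pD(\rho_n)-\beta(\rho_n)]>0. \tag{15}
$$

### 2. Two negative directions

**Case I: $\sigma\ge1$.**

Take $\beta=\ln\rho$. Appendix I shows that
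$$
\sigma(\rho^pD-\beta)^2<2\rho^qN\qquad(\rho>1). \tag{16}
$$
Label the ends of the bond so that $\sum K^nb_n^q\le\sum K^na_n^q$. Then
$$
-\langle u,Lu\rangle=\sigma\|u\|_q^q\ge2\sigma\sum_nm_n\rho_n^q .
$$
Equations (14)–(16) and the Schwarz inequality yield
$$
\langle\Phi,Lu\rangle^2<\mathcal N\cdot2\sigma\sum_nm_n\rho_n^q\le\langle\Phi,L\Phi\rangle\langle u,Lu\rangle .
$$
Thus the matrix of $L$ on the pair $\Phi,u$ is negative definite, and the index is at least two.

**Case II: $0<\sigma<1$.**

Take $\beta=(2/p)(\rho^{p/2}-1)$ and define
$$
T(\rho,r)=(1-r)Q(\rho)+[D(\rho)-\beta(\rho)]\,Q(r).
$$
Appendix II shows that
$$
T(\rho,r)^2<4N(\rho)\beta(\rho)Q(r)\qquad(0<r<1<\rho). \tag{17}
$$

We now use both ends of the bond. A bar denotes the quantity obtained by exchanging $x$ and $y$. Thus $\bar F=G$ and $\bar\Phi=G-\bar\psi/K$. At depth $n+1$ on the side of $x$ we have $LG=-a_{n+1}^pQ(r_n)$. Therefore
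$$
-\frac1K\langle\psi,LG\rangle=\mathcal R:=\sum_nm_n\beta(\rho_n)Q(r_n)>0.
$$
Since $\langle F,LG\rangle=-F_0G_0$ and $\langle\psi,L\bar\psi\rangle=0$,
$$
X:=-\langle\Phi,L\bar\Phi\rangle=F_0G_0-\mathcal R-\bar{\mathcal R}. \tag{18}
$$

To write $F_0G_0$ as a sum, let $\tilde F$ equal $F_n$ at depth $n+1$ on the side of $x$, and zero elsewhere. By Eq. (10), $L\tilde F=a_{n+1}^pQ(\rho_n)$ at that depth, and $L\tilde F=-KF_0$ at $x$. The identity $\langle G,L\tilde F\rangle=\langle LG,\tilde F\rangle$ then reads
$$
F_0G_0=\sum_nm_n\,[(1-r_n)Q(\rho_n)+D(\rho_n)Q(r_n)]. \tag{19}
$$
Hence $X+\bar{\mathcal R}=\sum m_nT(\rho_n,r_n)$. Applying Eq. (17) and the Schwarz inequality, and then exchanging $x$ and $y$, we find
$$
X+\bar{\mathcal R}<2\sqrt{\mathcal N\mathcal R},\qquad X+\mathcal R<2\sqrt{\bar{\mathcal N}\bar{\mathcal R}}.
$$
If $X>0$, the product of the left sides is at least $4X\sqrt{\mathcal R\bar{\mathcal R}}$. So $X<\sqrt{\mathcal N\bar{\mathcal N}}$, whatever the sign of $X$.

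For every $\kappa>0$, the function $w=\Phi-\kappa\bar\Phi$ therefore satisfies
$$
\langle w,Lw\rangle\le-\mathcal N+2\kappa X-\kappa^2\bar{\mathcal N}<0 .
$$
By Eq. (15) and its barred version, we can choose $\kappa>0$ so that $\langle w,Lu\rangle=0$. Then $w$ and $u$ are two $L$-orthogonal negative directions, and again the index is at least two.

Every state of index one therefore belongs to case (i) of Sec. II.

## IV. The on site peaked state

### 1. Existence, uniqueness and nondegeneracy

*Existence.* We use the standard compactness argument [2,13]. A minimizing sequence for Eq. (3) with $\|v\|_q=1$ is bounded in $\ell^2$. Its maxima stay away from zero, because $1\le\|v\|_\infty^\sigma\|v\|_2^2$. Move the maxima to a fixed site and take a weak limit $v\ne0$. With $\mu=\|v\|_q^q$, the Brezis–Lieb splitting of the $\ell^q$ norm gives $1\ge\mu^{2/q}+(1-\mu)^{2/q}$. So $\mu=1$, and $v$ is a minimizer.

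For any minimizer $v$, the function $|v|$ is also one, and its Euler equation makes it strictly positive. Equality of the two quotients forces $v$ to have constant phase. A multiple $u$ of $|v|$ solves Eq. (2). The second variation gives $\langle w,Lw\rangle\ge0$ for $w\perp u^p$, so $u$ has index one.

*Uniqueness.* Let $u,\tilde u$ have index one. Move their centers to the same site $o$, and suppose $u(o)\le\tilde u(o)$. Comparison on the branches gives $u\le\tilde u$ everywhere. Equation (2) also gives
$$
\sum u\tilde u\,(\tilde u^\sigma-u^\sigma)=0 .
$$
Hence $u=\tilde u$. We call this state $u_E$, and write $u_n$ for its value at distance $n$ from $o$.

*Monotonicity.* The sequences $(u_1,u_2,\dots)$ and $(u_2,u_3,\dots)$ are regular solutions of Eq. (7), with boundary values $u_0$ and $u_1$. If $u_1\ge u_0$, comparison makes $u_n$ nondecreasing, which is impossible. So $u_1<u_0$, and comparison gives $u_{n+1}<u_n$ for all $n$.

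*Nondegeneracy.* We first show that $L_B$ is strictly positive on the branches at $o$. Otherwise zero is its lowest eigenvalue. That eigenvalue is simple, with a positive eigenfunction $w$ depending only on the depth.

Both $w_n$ and $u_n$ solve recurrences $z_{n-1}+Kz_{n+1}=(E-V_n)z_n$ with $V_n=O(K^{-n\sigma/2})$. The characteristic equation
$$
K\lambda^2-E\lambda+1=0 \tag{20}
$$
has two positive roots, one on each side of $K^{-1/2}$. Let $\lambda$ be the smaller one. For summable $V_n$, such a recurrence has a basis of solutions asymptotic to the powers of the two roots [14]. So $w_n$ and $u_n$ are both asymptotic to nonzero multiples of $\lambda^n$, and $w/u$ is bounded.

There are at least three branches at $o$. Let $Y$ equal $2w,-w,-w$ on three of them, and zero elsewhere. Then $LY=0$ and $Y\perp u^p$. Since $Y/u$ is bounded, we may expand the quotient in Eq. (3) at $u+tY$. The result is
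$$
S(E)\Big[1-\frac{p\sigma\,t^3}{3\|u\|_q^q}\sum u^{\sigma-1}Y^3+O(t^4)\Big].
$$
The sum equals $6\sum_Bu^{\sigma-1}w^3>0$, which contradicts minimality.

Thus $L_B$ is strictly positive. Its off-diagonal entries are nonpositive, so a Neumann series shows that $L_B^{-1}$ has nonnegative entries. If now $Lv=0$, then $v=v(o)L_B^{-1}\delta_{\rm root}$ on each branch, so $v$ has one sign. But Eq. (5) gives $v\perp u^p$. Hence $v=0$, and $L$ is invertible.

*Dependence on $E$.* The implicit function theorem continues $u_E$ locally to a $C^1$ family of radial solutions of $(E-A)u=|u|^p$. They are positive because $(E-A)^{-1}$ has a positive kernel. They have index one because $L$ stays invertible. By uniqueness they are the states $u_E$. This proves (A).

Inter site peaked states also exist at every $E>E_0$. To obtain one, minimize Eq. (3) over functions of the distance from a bond; the bound $|v_n|\le K^{-n/2}\|v\|_2$ gives compactness in $\ell^q$. By (A), its action is strictly larger than that of $u_E$. The Peierls–Nabarro barrier at fixed $E$ is therefore positive for all $K\ge2$, $\sigma>0$ and $E>E_0$.

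### 2. Stability

With the index known, we can apply the methods of Refs. [15,16]. Write $\chi^{1/\sigma}C=e^{-iEt}(u+\alpha+i\gamma)$. The linearized equations are
$$
\dot\alpha=-L_0\gamma,\qquad\dot\gamma=L\alpha. \tag{21}
$$

Suppose that $\langle w,Lw\rangle<0$ for some $w\perp u$. Since $L_0$ is invertible on $u^\perp$, the operator $L_0^{1/2}LL_0^{1/2}$ has negative spectrum. This consists of finitely many eigenvalues $-\nu^2$. The numbers $\nu>0$ are eigenvalues of Eq. (21), and they make up its spectrum in the open right half plane. So $u$ is linearly unstable.

In the rotating frame, Eq. (1) is a $C^1$ ordinary differential equation in $\ell^2$. The unstable manifold theorem gives a nonconstant solution tending to $u$ as $t\to-\infty$. It does not lie on the circle $\{e^{i\vartheta}u\}$, which consists of equilibria. So $u$ is also orbitally unstable.

Such a $w$ exists whenever the index is at least two. By (A), this covers every positive state except the translates of $u_E$.

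For $u=u_E$, put $I(E)=\|u_E\|_2^2$. Differentiating Eq. (2) gives
$$
L\,\partial_Eu=-u,\qquad\langle\partial_Eu,L\,\partial_Eu\rangle=-I'/2 .
$$
If $I'<0$, then $w=u-(2I/I')\,\partial_Eu$ is orthogonal to $u$, and
$$
\langle w,Lw\rangle=-\sigma\|u\|_q^q+2I^2/I'<0.
$$
The state is then unstable.

If $I'>0$, we use the theorem of Grillakis, Shatah and Strauss [16]. For a $C^1$ family with $I'>0$, it gives orbital stability when the Hessian of the action has one negative eigenvalue, a kernel generated by the phase rotation, and otherwise positive spectrum bounded away from zero. Here the Hessian is ${\rm diag}(L,L_0)$, and these conditions follow from (A) and Eq. (6). This proves (B).

### 3. The critical line

Put $h(\phi)=\langle\phi,(E_0-A)\phi\rangle$ and $S_0=\inf_{E>E_0}S(E)$. By (A), $S_0$ is the infimum of $h(\phi)/\|\phi\|_q^2$ over real *radial* functions.

For such a function set $v_n=K^{n/2}\phi_n$, a rescaling of the kind used in Ref. [1]. Let
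$$
\theta=\frac{K+1}K,\qquad d=\frac{K+1}{K-1}\le3,\qquad\varepsilon=\frac\sigma2\ln K .
$$
Let $v(s)$ be the piecewise linear function with $v(0)=0$ and $v(n+d)=v_n$. Direct summation gives
$$
h(\phi)=\theta\sqrt K\int_0^\infty v'^2\,ds,\qquad\|\phi\|_q^q=|v_0|^q+\theta\sum_{n\ge1}e^{-\varepsilon n}|v_n|^q. \tag{22}
$$
We use the classical inequality
$$
\int_0^\infty v'^2\,ds\ge\frac{j^2\varepsilon^2}4\int_0^\infty e^{-\varepsilon s}v^2\,ds\qquad(v(0)=0). \tag{23}
$$
It holds because $J_0(je^{-\varepsilon s/2})$ is a positive solution of its Euler equation on $(0,\infty)$. Cutting this function off slowly at infinity shows that the constant is sharp.

**Lower bound.** Normalize $\int v'^2=1$, so that $v_n^2\le n+3$. Fix $\delta\in(0,1)$, choose $c_\delta$ with $n+3\le c_\delta K^{\delta n}$ for all $n$, and put $\varepsilon'=(1-\delta)\varepsilon$. Then
$$
\|\phi\|_q^q\le\theta c_\delta^{\sigma/2}\sum_{n\ge0}e^{-\varepsilon'n}v_n^2 .
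$$
For $s\in[n+d,n+d+1]$ we have $|v_n|\le|v(s)|+|v'(s)|$ and $s\le n+4$. By the triangle inequality and Eq. (23), the last sum is at most $(1+2e^{2\varepsilon'}/j\varepsilon')^2$. Hence
$$
S_0\ge\theta\sqrt K\left[\theta c_\delta^{\sigma/2}\Big(1+\frac{2e^{2\varepsilon'}}{j\varepsilon'}\Big)^2\right]^{-2/q}>0. \tag{24}
$$
Letting $\sigma\to0$ and then $\delta\to0$ gives $\liminf S_0/\varepsilon^2\ge\sqrt K\,j^2/4$.

This bound controls all SL states, including any inside the band. For $z$ outside the band,
$$
(z-A)^{-1}(x,y)=\frac{\lambda^{{\rm dist}(x,y)+1}}{1-\lambda^2},\qquad z=\lambda^{-1}+K\lambda,\quad|\lambda|<K^{-1/2}. \tag{25}
$$
The modulus of this kernel is at most the kernel at the real energy $|\lambda|^{-1}+K|\lambda|>E_0$. By Eq. (3) and duality, the resolvent therefore maps $\ell^{q/p}$ to $\ell^q$ with norm at most $1/S_0$.

Any SL state satisfies
$$
\phi=(E+i\tau-A)^{-1}\big(\chi|\phi|^\sigma\phi+i\tau\phi\big).
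$$
As $\tau\to0$, the second contribution tends to zero in $\ell^2$, because $A$ has no eigenvalues. Thus $\|\phi\|_q\le\chi\|\phi\|_q^p/S_0$. Since $\|\phi\|_q\le1$, we get $\chi\ge S_0$.

**The ends of the family.** From $\langle u,(E-A)u\rangle=\|u\|_q^q$ we obtain $\chi(E)\ge E-E_0$. So $\chi(E)\to\infty$ as $E\to\infty$.

At the other end, $u=(E-A)^{-1}u^p$ and Eq. (25) give $u_n\ge\lambda^nu_0$. Hence $u_0^2\le(1-K\lambda^2)\|u\|_2^2$. We also have
$$
S_0^{q/\sigma}\le S(E)^{q/\sigma}=\|u\|_q^q\le u_0^\sigma\|u\|_2^2 .
$$
Together these give
$$
\chi(E)\ge S_0\,(1-K\lambda^2)^{-\sigma^2/(2q)},
$$
which diverges as $E\downarrow E_0$.

So every $\chi>\chi_c$ admits at least two of the states $u_E$. By Sard's theorem, almost every such $\chi$ is a regular value of $\chi(E)$. For these couplings, (B) shows that the state with the smallest $E$ is unstable and the one with the largest $E$ is stable. For $\chi<\chi_c$ there is no stable positive state.

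**Upper bound.** Following Ref. [2], minimize
$$
e(\phi)=\tfrac12h(\phi)-\frac\chi q\|\phi\|_q^q
$$
over $\|\phi\|_2=1$. The infimum $e_*$ is negative exactly when
$$
\chi>\chi_g:=\frac q2\inf_{\phi\ne0}\frac{h(\phi)\,\|\phi\|_2^\sigma}{\|\phi\|_q^q}.
$$
In that case a translated minimizing sequence has a nonzero weak limit. Scaling gives $e(\phi)>\|\phi\|_2^2\,e_*$ for $0<\|\phi\|_2<1$. The Brezis–Lieb splitting then shows that the limit has norm one and is a minimizer.

Every minimizer is positive up to a phase. It has index one, because $\langle w,Lw\rangle\ge0$ for $w\perp\phi$. By (A), *every ground state at fixed norm is one of the normalized states $u_E$*, up to phase and translation. In particular
$$
S_0\le\chi_0\le\chi_c\le\chi_g. \tag{26}
$$

Finally take $v_n=g(\varepsilon n)$ with $g\in C_c^\infty(0,\infty)$. As $\sigma\to0$, Eq. (22) gives
$$
h(\phi)\sim\theta\sqrt K\,\varepsilon\int g'^2,\qquad\|\phi\|_q^q\sim\frac\theta\varepsilon\int e^{-s}g^2,\qquad\|\phi\|_2^\sigma\to1 .
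$$
Since Eq. (23) is sharp, $\limsup\chi_g/\varepsilon^2\le\sqrt K\,j^2/4$. All four quantities in Eq. (26) therefore obey Eq. (4). This proves (C).

## V. Summary

We have classified the positive SL states of index one on the fully nonlinear Cayley tree, for all $K\ge2$, $\sigma>0$ and $E>2\sqrt K$. They form a single nondegenerate family centered on a site. This family contains all ground states, at fixed energy or at fixed norm, and all stable positive states.

The results confirm part of the picture in Ref. [1] and correct another part. The on site family does have a critical line for every $\sigma$, with a stable and an unstable state at almost every coupling above it. However, no positive inter site peaked state is stable. Also, the critical coupling vanishes like $\sigma^2$, so any fixed $\chi>0$ supports SL states once $\sigma$ is small enough.

We have not shown that $\chi(E)$ has only one critical point, so we obtain at least two on site states above the critical line rather than exactly two. Sign changing states, such as the inter site dipped ones, are covered only by the bound $\chi\ge S_0$. The proof uses $K\ge2$ in Eq. (14) and in the nondegeneracy argument, and it does not settle the chain $K=1$.

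## Appendix I

We prove Eq. (16) for $\sigma\ge1$. Write $l=\ln\rho$. For $\beta=l$, Eq. (13) gives
$$
2N=2\sigma\rho^\sigma D^2-3(\rho^\sigma-1)D+\sigma l^2 .
$$
Expanding, we find $2\rho^qN-\sigma(\rho^pD-l)^2=\sigma\rho^{q+\sigma}Dl\,U$, where
$$
U=\Lambda+2\rho^{-p}+\frac{\rho^{-\sigma}(1-\rho^{-q})}\Lambda-3\int_0^1\rho^{-\sigma\tau}d\tau,\qquad\Lambda=\frac Dl .
$$
We must show that $U>0$.

The logarithmic mean satisfies $\Lambda\ge\rho^{1/2}$, and $\Lambda+c/\Lambda$ increases on $\Lambda\ge1$ when $c\le1$. Simpson's rule overestimates the integral, because the integrand has a positive fourth derivative. Thus
$$
3\int_0^1\rho^{-\sigma\tau}d\tau\le\tfrac12\big(1+4\rho^{-\sigma/2}+\rho^{-\sigma}\big).
$$
With $\xi=\rho^{1/2}$ and $\zeta=\rho^{-p/2}\in(0,1)$, these bounds give
$$
U\ge U_1(\xi,\zeta)=\xi(1-\zeta)^2+2\zeta^2-\frac12-\frac{\xi^2\zeta^2}2-\frac{\zeta^4}\xi .
$$
Since $p\ge2$, we have $1\le\xi\le\zeta^{-1/2}$. The function $U_1$ is concave in $\xi$, so it is enough to check the two endpoints.

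At the first endpoint,
$$
U_1(1,\zeta)=(1-\zeta)\big[(\zeta-\tfrac12)^2(\zeta+2)+\tfrac14\zeta\big]>0 .
$$
At the second, put $\zeta=t^2$ and $\xi=1/t$. Then $2t\,U_1=(1-t)Z(t)$, where
$$
Z(t)=2+t-3t^2-4t^3-2t^4+2(t^5+t^6+t^7+t^8+t^9).
$$
The sum in parentheses is at least $5t^7$, so
$$
t^{-3}Z\ge2\xi^3+\xi^2-3\xi-4-2t+10t^4 .
$$
The tangents at $\xi=4/3$ and $t=3/4$ give
$$
2\xi^3+\xi^2\ge\frac{40}3\xi-\frac{304}{27},\qquad10t^4\ge\frac{135}8t-\frac{1215}{128}.
$$
Since $4+\frac{304}{27}+\frac{1215}{128}<24.76$ and $\xi t=1$,
$$
t^{-3}Z>\frac{31}3\xi+\frac{119}8t-24.76\ge2\sqrt{\frac{3689}{24}}-24.76>24.79-24.76>0 .
$$
This proves Eq. (16).

## Appendix II

We prove Eq. (17) for $0<\sigma<1$ and $\beta=(2/p)(\rho^{p/2}-1)$. Put $c=p\sigma/2$. We show that
$$
Q(\rho)^2\le\frac{22}7\,cN\beta,\qquad T^2\le\frac{121}{96}\,\frac{Q(\rho)^2Q(r)}c. \tag{27}
$$
These two bounds imply Eq. (17), because $\frac{22}7\cdot\frac{121}{96}=\frac{1331}{336}<4$.

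**First inequality.** Write
$$
\rho=e^{2s},\qquad R=e^{ps},\qquad\eta=(1-\sigma)s,\qquad\omega(s)=\frac{\sinh s}s,\qquad k=\frac{\omega(\sigma s)}{\omega(s)}\le1 .
$$
Then $\rho=Re^\eta$, $\rho^\sigma=Re^{-\eta}$ and $\rho^\sigma-1=\sigma Dke^{-\eta}$. Also $\int_1^\rho\beta'^2=(\rho^\sigma-1)/\sigma$. It follows that
$$
P=\sigma De^{-\eta}(R-k),\qquad Q=\sigma D(Rk-1),
$$
$$
c\beta=\sigma(R-1),\qquad M=\sigma D^2k^2e^{-\eta}R-\sigma\beta^2 .
$$
Since $p/2\ge\sigma$ and $\omega$ is increasing,
$$
\beta=De^{-\eta/2}\,\frac{\omega(ps/2)}{\omega(s)}\ge Dke^{-\eta/2}.
$$
Hence $M\le\sigma D^2k^2e^{-\eta}(R-1)$. Using $k\le1$, we obtain
$$
2N\ge(2-k^2)\,\sigma D^2e^{-\eta}(R-1)>0,\qquad0<Q\le\sigma Dk(R-1).
$$
The function $\ln\omega$ is convex and vanishes at zero, so it is superadditive. This gives $k\le1/\omega(\eta)$, and therefore
$$
\frac{Q^2}{2cN\beta}\le\frac{k^2e^\eta}{2-k^2}\le\frac{e^\eta}{2\omega(\eta)^2-1}.
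$$

It remains to bound the last expression by $11/7$. From $\eta\le\frac47+\frac7{16}\eta^2$ we have
$$
e^\eta\le\cosh\eta+\Big(\frac47+\frac7{16}\eta^2\Big)\omega(\eta),
$$
while
$$
2\omega(\eta)^2-1=1+\sum_{n\ge1}\frac{4^{n+1}\eta^{2n}}{(2n+2)!}.
$$
We compare the two even series term by term. Their constant terms are $11/7$ and $1$. For $n\ge1$ we need
$$
(2n+2)\Big[2n+1+\frac47+\frac78\,n(2n+1)\Big]\le\frac{11}7\,4^{n+1}.
$$
For $n=1$ this reads $347/14\le352/14$. For $n=2$ it reads $1203/14\le1408/14$. From $n=2$ on, the left side grows by a factor of at most $14/5$ at each step, and the right side grows by a factor of $4$. This proves the first inequality.

**Second inequality.** Both $D-\beta$ and $Q$ vanish at $\rho=1$, together with their first derivatives. Their second derivatives are $\frac12(1-\sigma)\rho^{(\sigma-3)/2}$ and $2c\rho^{\sigma-1}$. Hence
$$
0\le D-\beta\le\frac{1-\sigma}{4c}\,Q(\rho).
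$$
Write $Q(r)=c(1-r)^2\mu$ and $a=(1-\sigma)(1-r)\in(0,1)$. Then
$$
\frac{\sqrt c\;T}{Q(\rho)\sqrt{Q(r)}}\le\mu^{-1/2}+\frac a4\,\mu^{1/2}. \tag{28}
$$
The binomial series
$$
\mu=1+\frac{1-\sigma}3(1-r)+\frac{(1-\sigma)(2-\sigma)}{12}(1-r)^2+\cdots
$$
has positive terms, and it equals $2/p$ at $r=0$. Therefore
$$
\mu_0:=1+\frac a3+\frac{a^2}6\le\mu<2 .
$$
The right side of Eq. (28) decreases in $\mu$ on $(0,4]$, so we may replace $\mu$ by $\mu_0$. The resulting function of $a$ is increasing, because $2\,d\mu_0/da=\frac23(1+a)\le\mu_0^2$. At $a=1$ we have $\mu_0=3/2$, and the square of this function is $121/96$. This proves the second inequality, and with it Eq. (17).
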